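# On the Iterated Treewidth of Minor-Free and Bounded-Degree Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Illingworth, Karol, Liu, Micek, Mohar, Norin, Steiner and Wood recently introduced iterated treewidth and iterated pathwidth, which measure how often a graph has to be decomposed until only cliques remain. They proved linear upper bounds for $K_t$-minor-free graphs and for graphs of maximum degree $\Delta$, and left open whether seven of these bounds are tight.

We determine all seven extremal values asymptotically. If cliques are free, the maximum of either parameter is $(1+o(1))t$ on $K_t$-minor-free graphs and $(\frac12+o(1))\Delta$ on graphs of maximum degree $\Delta$. If cliques are charged their size, the maxima are $(\frac43+o(1))t$ and $(1+o(1))\Delta$. In particular, the bound that Hadwiger proposed for the chromatic number holds asymptotically for iterated treewidth with free cliques, and it is asymptotically best possible.

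## 1 Introduction

Treewidth measures the size of the bags of a tree-decomposition. In [9], Illingworth et al. proposed to decompose each bag again, and to continue until every bag is a clique. The least possible depth of this recursion is denoted by $\mathrm{itw}^*(G)$. It is at most $1$ exactly for chordal graphs, so it measures how far a graph is from being chordal. The *iterated treewidth* $\mathrm{itw}(G)$ also charges each final clique its number of vertices. Path-decompositions give the corresponding parameters $\mathrm{ipw}^*(G)$ and $\mathrm{ipw}(G)$.

These parameters are closely related to colouring. Every graph satisfies $\mathrm{itw}^*(G)\le\chi(G)$, and for random graphs the two agree up to a constant factor [9]. Hadwiger's bound $\chi(G)\le t-1$ for $K_t$-minor-free graphs [8] would therefore give $\mathrm{itw}^*(G)\le t-1$, whereas the known colouring bounds are linear in $t$ only with a large constant. The main result of [9] on structured classes avoids colouring and comes within a factor of two. The following upper bounds are proved there, for $t\ge4$ and $\Delta\ge3$.

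| class | $\mathrm{itw}^*$ | $\mathrm{itw}$ | $\mathrm{ipw}^*$ | $\mathrm{ipw}$ |
|---|---|---|---|---|
| $K_t$-minor-free | $2t-6$ | $2t-4$ | $4t-12$ | $4t-8$ |
| maximum degree $\Delta$ | $\Delta-1$ | $\Delta+2$ | $\lfloor 3\Delta/2\rfloor$ | $2\Delta$ |

The entry $\Delta+2$ is exact. The other seven are listed in [9, Table 1] as not known to be tight. We show that each of them is too large by a constant factor, and we find the correct constants.

**Theorem.**

1. *On $K_t$-minor-free graphs, the maximum values of $\mathrm{itw}^*$ and $\mathrm{ipw}^*$ are $(1+o(1))t$, and those of $\mathrm{itw}$ and $\mathrm{ipw}$ are $(\frac43+o(1))t$.*
2. *On graphs of maximum degree at most $\Delta$, the maximum values of $\mathrm{itw}^*$ and $\mathrm{ipw}^*$ are $\frac\Delta2+O\big(\frac{\Delta\log\log\Delta}{\log\Delta}\big)$, and that of $\mathrm{ipw}$ is $\Delta+O\big(\frac{\Delta\log\log\Delta}{\log\Delta}\big)$.*

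Let us mention two consequences. Part 1 shows that the bound suggested by Hadwiger's conjecture is asymptotically the true value of $\mathrm{itw}^*$. Moreover, path-decompositions are asymptotically as good as tree-decompositions in the worst case on both classes, although the previous bounds for them were larger by a factor of up to two.

The result is asymptotic. We do not determine the lower-order terms, and we do not treat the bounds of [9] for excluded odd minors.

**Outline of the proof.** We view the recursion as a game in which one player offers a path-decomposition and the other chooses a bag. The main point is that reducing the number of vertices to $O(t)$, or to $O(\Delta)$, costs only $o(t)$, or $o(\Delta)$, rounds. The extremal values are thus decided by small dense graphs.

We first reach a bag of polynomial size. For minor-free graphs this takes five rounds, by the graph minor structure theorem. For bounded degree we use the local lemma and a shattering argument in the style of Beck [3].

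We then use *bi-holes*, that is, pairs of disjoint vertex sets with no edge between them. A bi-hole gives a decomposition with two bags, each missing one side. It is known that sparse graphs have bi-holes that are larger by a logarithmic factor than their guaranteed independent sets (see [2]). We use this gain to reduce a $d$-degenerate graph of polynomial size to $O(d)$ vertices in $O(d/\log d)$ rounds. For $K_t$-minor-free graphs we have $d=O(t\sqrt{\log t})$, so this is $o(t)$.

Finally, in a graph with $O(t)$ vertices we build a clique minor from the vertices lost during the game, with about one branch set for every round. As in the theorem of Duchet and Meyniel [4], the branch sets are small connected dominating sets. To lose vertices fast enough, we replace bi-holes by a triangular pattern of non-edges which we call a ladder.

**Organisation.** Section 2 introduces the game and proves the lower bounds. Section 3 reduces to polynomial size and Section 4 to linear size. The comparison with clique minors is carried out in Section 5. In Section 6 we deduce the theorem.

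## 2 Iterated Treewidth and the Splitting Game

Graphs are finite and simple. We write $\overline G$ for the complement of $G$, $\omega(G)$ for its clique number, and $h(G)$ for the largest $r$ such that $K_r$ is a minor of $G$. Two disjoint vertex sets are *adjacent* if some edge joins them. We often use the Helly property: pairwise intersecting subtrees of a tree have a common node.

**Definition 2.1** ([9]). If $G$ is complete, let $\mathrm{itw}^*(G):=0$ and $\mathrm{itw}(G):=|V(G)|$. Otherwise, for $p\in\{\mathrm{itw}^*,\mathrm{itw}\}$, let
$$p(G):=1+\min\max_B\,p(G[B]).$$
The minimum is over the tree-decompositions of $G$ whose bags are proper subsets of $V(G)$, and the maximum is over their bags $B$. The parameters $\mathrm{ipw}^*$ and $\mathrm{ipw}$ are defined in the same way using path-decompositions.

Clearly $\mathrm{itw}^*\le\mathrm{ipw}^*$ and $\mathrm{itw}\le\mathrm{ipw}$. We therefore prove upper bounds for the path versions and lower bounds for the tree versions.

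The *splitting game* on $G$ starts at the position $V(G)$. In a round at position $U$, Splitter presents a path-decomposition of $G[U]$, and Chooser selects a bag as the next position. Splitter *can force* a property in $r$ rounds if Splitter has a strategy that reaches a position with this property in at most $r$ rounds.

**Lemma 2.2.** *Let $p\in\{\mathrm{ipw}^*,\mathrm{ipw}\}$. Suppose Splitter has a strategy that ends every play, and that $r+p(G[U])\le b$ whenever a play ends at $U$ after $r$ rounds. Then $p(G)\le b$.*

*Proof.* Every path-decomposition of a graph $H$ satisfies $p(H)\le1+\max_Bp(H[B])$. This is trivial if some bag equals $V(H)$, which is always the case when $H$ is complete. Otherwise it holds by definition. Now use induction on the game tree. □

**Definition 2.3.** A *bi-hole* is a pair $(A,B)$ of disjoint non-adjacent vertex sets. It has *size* $s$ if $|A|=|B|=s$. A *ladder of size $k$* consists of distinct vertices $a_1,\dots,a_k,b_1,\dots,b_k$ such that $a_i$ and $b_j$ are non-adjacent whenever $i\le j$.

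The next lemma lists the moves we need. Move (d) corresponds to the inequality $\mathrm{ipw}\le2\,\mathrm{itw}$ of [9].

**Lemma 2.4.** *At a position $U$, Splitter can do each of the following.*

- (a) *Given a bi-hole $(A,B)$ of $G[U]$, force $U\setminus A$ or $U\setminus B$ in one round.*
- (b) *Given a ladder of size $k$ in $G[U]$, force the loss of exactly $k$ vertices in one round.*
- (c) *If $G[U]$ is $c$-colourable, force a position with at most $c$ vertices in $c$ rounds.*
- (d) *Given a tree-decomposition of $G[U]$, force one of its bags in two rounds.*
- (e) *Given $Z\subseteq U$, follow any strategy for $G[U\setminus Z]$ while keeping $Z$ in all positions.*

*Proof.* For (a), the two sets form a path-decomposition.

For (b), use the bags $U_i:=U\setminus\{a_1,\dots,a_i,b_{i+1},\dots,b_k\}$ for $0\le i\le k$. Every vertex occurs in consecutive bags. The only pairs that share no bag are the pairs $a_i,b_j$ with $i\le j$.

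For (c), if $I$ is a non-empty independent subset of the current position $U'$, then the sets $(U'\setminus I)\cup\{v\}$, for $v\in I$, form a path-decomposition. Use this once for each colour class that is still present.

For (d), root the tree. For each leaf take the union of the bags on its path to the root, and list these unions in depth-first order. A vertex occurs in the unions of exactly those leaves that lie below the highest node containing it, so this is a path-decomposition. By the Helly property, the bags along one such path form a path-decomposition of the graph induced by their union.

For (e), add $Z$ to every bag. We then say that $Z$ is *set aside*. □

Every play will be finished by the following lemma. Its first two inequalities appear in [9].

**Lemma 2.5.** *Every graph $H$ with $n$ vertices satisfies*
$$\mathrm{ipw}^*(H)\le \tfrac n2,\qquad \mathrm{ipw}(H)\le n,\qquad \mathrm{ipw}(H)\le\tfrac23\big(n+\omega(H)\big).$$

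*Proof.* Let $\nu$ be the matching number of $\overline H$, and let $\omega:=\omega(H)$. If $u,v$ are distinct and non-adjacent, then $(N[u],\,V(H)\setminus\{u,v\},\,N[v])$ is a path-decomposition. Within each of its bags, every non-edge avoids both $u$ and $v$, so the matching number of the complement drops. Hence Splitter can force a clique in $\nu$ rounds.

We have $\nu\le n/2$. Also $\nu\le n-\omega$, because every non-edge has an end outside a fixed maximum clique. Thus $\mathrm{ipw}^*(H)\le n/2$ and
$$\mathrm{ipw}(H)\le\nu+\omega\le\min\{\tfrac n2+\omega,\;n\}\le\tfrac23(\tfrac n2+\omega)+\tfrac13n=\tfrac23(n+\omega).\qquad\square$$

We turn to the lower bounds. The first example is from [9]; we include a proof for completeness.

**Lemma 2.6.** *The complement $O_m$ of a perfect matching on $2m$ vertices satisfies $\mathrm{itw}^*(O_m)\ge m$ and $\mathrm{itw}(O_m)\ge2m$.*

*Proof.* Let $O_{m,j}$ be the complete $m$-partite graph with $j$ parts of size two and all other parts of size one. We show that a graph with an induced $O_{m,j}$ has $\mathrm{itw}^*\ge j$ and $\mathrm{itw}\ge m+j$, by induction on the value of the parameter. This is clear for complete graphs.

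Otherwise take an optimal tree-decomposition, and let $T_v$ be the subtree of nodes whose bags contain $v$. If the subtrees of the vertices of $O_{m,j}$ pairwise intersect, some bag contains $O_{m,j}$. If not, then $T_a\cap T_b=\emptyset$ for some part $\{a,b\}$. The subtree of every other vertex of $O_{m,j}$ contains the path between $T_a$ and $T_b$, so some bag contains $O_{m,j}-b\cong O_{m,j-1}$. Apply induction to this bag. □

The second example iterates an argument of Joret and Wood [10].

**Lemma 2.7.** *If $G$ has $n$ vertices and $\overline G$ has no cycle of length three or four, then $\mathrm{itw}^*(G)\ge(n-\omega(G))/2$.*

*Proof.* We use induction on $\mathrm{itw}^*(G)$. The complete case is trivial, so take an optimal tree-decomposition. Any two disjoint edges of $G$ are adjacent, since $\overline G$ has no $4$-cycle. By the Helly property, some bag $B$ meets every edge of $G$. The vertices outside $B$ form a clique of $\overline G$, so $|B|\ge n-2$. Therefore $\mathrm{itw}^*(G)\ge1+(n-2-\omega(G))/2$. □

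**Corollary 2.8.** *There are $K_t$-minor-free graphs with $\mathrm{itw}^*\ge(1-o(1))t$, and $K_t$-minor-free graphs with $\mathrm{itw}\ge\frac43t-2$. There are graphs of maximum degree at most $\Delta$ with $\mathrm{itw}^*\ge\Delta/2$, and such graphs with $\mathrm{itw}\ge\Delta+1$.*

*Proof.* In a clique minor, the branch sets with one vertex form a clique. Hence every $n$-vertex graph satisfies $h(G)\le(n+\omega(G))/2$.

By a theorem of Erdős [6], for every $\varepsilon>0$ and all large $n$ there is an $n$-vertex graph of girth at least five with independence number at most $\varepsilon n$. Its complement has $h\le(1+\varepsilon)n/2$ and, by Lemma 2.7, $\mathrm{itw}^*\ge(1-\varepsilon)n/2$. Take $n:=\lceil2t/(1+\varepsilon)\rceil-1$.

The graph $O_m$ has $h\le3m/2$ and maximum degree $2m-2$. The remaining statements follow from Lemma 2.6 with $m:=\lceil2t/3\rceil-1$ and $m:=\lfloor\Delta/2\rfloor+1$, respectively. □

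## 3 Reducing to Polynomial Size

For minor-free graphs we use two known results. A graph is *$a$-almost-embeddable* if, after deleting at most $a$ *apex* vertices, it embeds in a surface of Euler genus at most $a$ except for at most $a$ vortices of width at most $a$ (see [5]). The *torso* of a bag is the graph induced by the bag, with its intersection with each neighbouring bag made into a clique. A *layering* is an ordered partition of the vertices in which every edge lies within one layer or between consecutive layers.

**Theorem 3.1** (*Robertson, Seymour* [13]; *Gorsky, Seweryn, Wiederrecht* [7]). *There is a constant $c$ such that, for all $t\ge2$, every $K_t$-minor-free graph has a tree-decomposition whose torsos are $t^c$-almost-embeddable.*

**Theorem 3.2** (*Dujmović, Morin, Wood* [5]). *Every $a$-almost-embeddable graph without apex vertices has a layering and a tree-decomposition such that each bag has at most $(a+1)(4a+3)$ vertices in each layer.*

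**Lemma 3.3.** *On a $K_t$-minor-free graph, Splitter can force a position with $t^{O(1)}$ vertices in five rounds.*

*Proof.* In two rounds Splitter forces a bag of the decomposition in Theorem 3.1. This bag induces a subgraph of its torso. Splitter sets the apex vertices aside and applies Theorem 3.2 to the rest.

The unions of two consecutive layers form a path-decomposition, so one round leaves only two layers. Two further rounds force the intersection of these layers with one bag of the tree-decomposition. With $a:=\lceil t^c\rceil$, at most $a+2(a+1)(4a+3)$ vertices remain. □

For bounded degree we use the Lovász local lemma in the following form (see [1]). Suppose that each of finitely many events has probability at most $q$ and is mutually independent of all but at most $b$ others. If $eq(b+1)\le1$, then with positive probability none of them occurs.

**Lemma 3.4.** *Let $\Delta$ be large. On a graph of maximum degree at most $\Delta$, Splitter can force a position with at most $\Delta^3$ vertices in $O(\Delta/\log\Delta)$ rounds.*

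*Proof.* We first describe one phase of the strategy.

*Claim. There is a constant $D_0$ with the following property. If $D\ge D_0$ and $H$ has maximum degree at most $D$, then in $O(D/\log D)$ rounds on $H$ Splitter can force a position that has at most $D^3$ vertices or induces a graph of maximum degree at most $D/2$.*

Put
$$p:=\frac{\ln D}{4D},\qquad m:=\lceil6/p\rceil,\qquad s:=\lceil\sqrt D\ln D\rceil .$$
For large $D$ we have $2m\le D$. Form sets $A_1,\dots,A_{2m}$ by putting each vertex into each set independently with probability $p$. Let $B_i$ be the set of vertices $v$ with $N[v]\cap A_i=\emptyset$. Then $(A_i,B_i)$ is a bi-hole, and
$$\Pr(v\in B_i)\ge(1-p)^{D+1}\ge D^{-1/2}.$$
Below, $I$ ranges over the $m$-element subsets of $\{1,\dots,2m\}$, and all distances are taken in $H$.

Let $X_v$ be the event that, for some $I$, more than $D/2$ neighbours of $v$ lie outside $\bigcup_{i\in I}A_i$. As $(1-p)^m\le e^{-6}$,
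$$\Pr(X_v)\le2^{2m}\,2^D\,e^{-3D}\le e^{-D}.$$

A *chain* is a sequence of vertices in which each term after the first has distance exactly three from the set of earlier terms. At most $(sD^3)^s=e^{o(D)}$ chains of length $s$ start at a given vertex. Let $Y_v$ be the event that, for some $I$, some chain of length $s$ starting at $v$ avoids $\bigcup_{i\in I}B_i$. The terms of a chain have disjoint closed neighbourhoods, so the $sm$ events that a given term lies in a given $B_i$ are independent. Hence
$$\Pr(Y_v)\le2^{2m}\,(sD^3)^s\,e^{-sm/\sqrt D}\le 2^D e^{o(D)}e^{-24D}\le e^{-D}.$$

The event $X_v\cup Y_v$ is determined by the random choices within distance $3s$ of $v$. It is therefore mutually independent of all but at most $D^{6s+1}=e^{o(D)}$ of the corresponding events for other vertices. By the local lemma we can fix $A_1,\dots,A_{2m}$ so that no $X_v$ and no $Y_v$ occurs.

In round $i$, Splitter plays the bi-hole $(A_i,B_i)$ restricted to the current position. Let $U$ be the position after $2m$ rounds. If Chooser discarded $A_i$ in at least $m$ rounds, then $H[U]$ has maximum degree at most $D/2$.

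Otherwise Chooser discarded $B_i$ in at least $m$ rounds, so $U$ contains no chain of length $s$. Take a maximal chain within a component $C$ of $H[U]$. Every vertex of $C$ is within distance two of this chain. Indeed, a path in $C$ from the chain to a more distant vertex would contain a vertex at distance exactly three, which would extend the chain. Thus $|C|\le s(D^2+1)\le D^3$. The components form a path-decomposition, so one more round forces a single component. This proves the claim.

Apply the claim with $D=\Delta,\lfloor\Delta/2\rfloor,\lfloor\Delta/4\rfloor,\dots$, stopping as soon as at most $\Delta^3$ vertices remain. If $D$ falls below $D_0$, the position is $D_0$-colourable and we finish by Lemma 2.4(c). The phases with $D\ge\sqrt\Delta$ take $O(\Delta/\log\Delta)$ rounds in total, and the others take $O(\sqrt\Delta)$. □

## 4 Reducing to Linear Size

The next lemma applies to both of our classes. The difficulty is that a few vertices may be adjacent to almost all others, and then they cannot be removed cheaply. We show that only $O(d)$ vertices need to be set aside for this reason.

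**Lemma 4.1.** *Fix $c$, and let $d$ be a large integer. Let $G$ have at most $d^c$ vertices and an orientation with all out-degrees at most $d$. Then Splitter can force a position with at most $1300d$ vertices in $O(d/\log d)$ rounds.*

*Proof.* Again we proceed in phases.

*Claim. Let $D$ be an integer with $\sqrt d\le D\le d$. Let $H$ be an oriented graph with $N\le d^c$ vertices and out-degrees at most $D$. In $O(D/\log D)$ rounds on $H$, Splitter can force a position $U$ which has a subset $Z$ with $|Z|\le640D$ such that $H[U\setminus Z]$ has out-degrees at most $D/2$.*

Colour the vertices independently and uniformly with $640D$ colours; the colouring need not be proper. For a set $J$ of colours, let $V_J$ be the set of vertices with a colour in $J$. Put $s:=641$. With positive probability the following holds.

$(\ast)$ If $|J|\le10D$, then the union of the out-neighbourhoods of any $s$ vertices contains fewer than $sD/2$ vertices of $V_J$.

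Indeed, such a union has at most $sD$ vertices, each of which lies in $V_J$ independently with probability at most $1/64$. So $(\ast)$ fails for a given choice with probability at most $2^{sD}64^{-sD/2}=2^{-2sD}$. Since $N\le2^D$, the number of choices is at most $2^{640D}N^s<2^{2sD}$. Fix a colouring that satisfies $(\ast)$.

Splitter maintains a set $J$ of colours such that the current position $U$ is contained in $V_J$. Initially $J$ contains all colours. Put $j:=\lfloor\frac12\log_2D\rfloor$, and suppose that $U\ne\emptyset$ and $|J|>10D$.

The graph $H[U]$ has at most $D|U|$ edges, so at least half of its vertices have degree at most $4D$ in it. The closed neighbourhood in $H[U]$ of such a vertex uses at most $4D+1$ colours. A random $j$-element subset of $J$ avoids these colours with probability at least
$$\prod_{i=0}^{j-1}\Big(1-\frac{4D+1}{|J|-i}\Big)\ge2^{-j}\ge D^{-1/2}.$$
Hence there is a $j$-element set $I\subseteq J$ for which the set $B$ of vertices whose closed neighbourhood in $H[U]$ avoids $V_I$ satisfies $|B|\ge|U|/(2\sqrt D)$.

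Splitter plays the bi-hole $(U\cap V_I,\,B)$. If Chooser discards the first side, $J$ is replaced by $J\setminus I$. This happens at most $640D/j$ times. The second side can be discarded at most $2\sqrt D\ln N+1$ times before $U$ is empty. So after $O(D/\log D)$ rounds we have $U\subseteq V_J$ for some $J$ with $|J|\le10D$.

Now start with $Z:=\emptyset$. While some vertex has more than $D/2$ out-neighbours in $U\setminus Z$, add these out-neighbours to $Z$. By $(\ast)$ this stops after at most $640$ steps, so $|Z|\le640D$. This proves the claim.

Apply the claim with $D=d,\lfloor d/2\rfloor,\lfloor d/4\rfloor,\dots$ as long as $D\ge\sqrt d$, setting $Z$ aside each time. This takes $O(d/\log d)$ rounds and sets aside at most $1280d$ vertices. The remaining vertices induce a graph with out-degrees less than $\sqrt d$, which can be properly coloured with at most $2\sqrt d+1$ colours. Finish by Lemma 2.4(c). □

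For minor-free graphs, the orientation comes from the following theorem.

**Theorem 4.2** (*Kostochka* [11]; *Thomason* [14]). *Every $K_t$-minor-free graph is $d$-degenerate for some $d=O(t\sqrt{\log t})$.*

This leaves $O(t\sqrt{\log t})$ vertices. To get down to $O(t)$ we show that large bi-holes still exist. The proof uses random branch sets, as in [11, 14].

**Lemma 4.3.** *Let $n$ be large, and let $s$ be an integer with $1\le s\le\frac1{20}\log_2n$. If an $n$-vertex graph $G$ has no bi-hole of size $s$, then $h(G)\ge n/(100\sqrt s)$.*

*Proof.* Let $x_v$ be the degree of $v$ in $\overline G$. Every $s$-set has fewer than $s$ common neighbours in $\overline G$, so $\sum_v\binom{x_v}s\le s\binom ns$.

Put $\rho:=n^{-1/(4s)}\le2^{-5}$. If $x_v\ge2\rho^2n$, then $x_v\ge2s$, and so
$$\binom{x_v}s\Big/\binom ns\ge\Big(\frac{x_v}{2n}\Big)^s\ge n^{-1/2}.$$
There are therefore at most $s\sqrt n\le n/2$ such vertices. Delete them. The remaining set $V'$ has $n'\ge n/2$ vertices, each with at most $2\rho^2n\le\rho n'/8$ non-neighbours.

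Put $\ell:=\lceil3\sqrt s\rceil+1$ and $m:=\lfloor n'/(4\ell)\rfloor$. Choose $m$ disjoint $\ell$-subsets of $V'$ uniformly at random. For one of these sets $X$, let $M(X)$ be the set of vertices in $V'\setminus X$ with no neighbour in $X$. Its expected size is at most $n'(\rho/8)^\ell$. By Markov's inequality, with probability at least $3/4$ we have $|M(X)|\le n'(\rho/8)^{\ell-1}$. Given such an $X$, any other fixed one of the random sets lies in $M(X)$ with probability at most
$$\big(2(\rho/8)^{\ell-1}\big)^\ell\le\rho^{\ell(\ell-1)}\le n^{-2}.$$
Thus $X$ is adjacent to all the other sets with probability at least $1/2$. It follows that there are at least $m/2$ disjoint, pairwise adjacent $\ell$-sets.

Any two vertices of $V'$ have more than $n'/2\ge2\ell m$ common neighbours in $V'$. So we can make these sets connected, one after another, by adding $\ell-1$ unused vertices to each. Since $\ell\le5\sqrt s$, we obtain $h(G)\ge m/2\ge n/(100\sqrt s)$. □

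**Lemma 4.4.** *For every $\varepsilon>0$ there is an integer $K$ such that the following holds for all large $t$. On every $K_t$-minor-free graph, Splitter can force a position with at most $Kt$ vertices in $\varepsilon t$ rounds.*

*Proof.* Let $d=\Theta(t\sqrt{\log t})$ be large enough for Theorem 4.2. By Lemmas 3.3 and 4.1, Splitter can force at most $1300d$ vertices in $O(d/\log d)=o(t)$ rounds.

Let $K\ge100$, and put $x_i:=2^iKt$ for $i\ge0$. Suppose that the position has more than $x_i$ and at most $2x_i$ vertices. By Lemma 4.3 it has a bi-hole of size
$$s_i:=\Big\lfloor\min\Big\{\Big(\frac{x_i}{100t}\Big)^2,\ \frac{\log_2t}{20}\Big\}\Big\rfloor\ge1,$$
since otherwise it would contain a $K_t$ minor. Splitter plays such bi-holes. The number of rounds spent in this range is at most
$$\frac{x_i}{s_i}+1\le\frac{2\cdot10^4\,t^2}{x_i}+\frac{40x_i}{\log_2t}+1 .$$
Summing over all $i$ with $x_i<1300d$ gives at most $4\cdot10^4\,t/K+o(t)$ rounds. Choose $K\ge\max\{100,\,10^5/\varepsilon\}$. □

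## 5 Ladders and Clique Minors

In this section we compare iterated pathwidth with the largest clique minor, up to an error that is small relative to the number of vertices. A ladder of size $k$ removes as many vertices as a bi-hole of size $k$, but it is forced by far fewer non-edges. The following variant of the Kővári–Sós–Turán argument [12] makes this precise.

**Lemma 5.1.** *Let $k\ge3$. If $G$ has at most $n$ vertices and no ladder of size $k+1$, then $\overline G$ has $O_k(n^{2-1/(k-1)})$ edges.*

*Proof.* Put $D:=\lceil4k^2n^{1-1/(k-1)}\rceil$, and suppose that $\overline G$ has more than $Dn$ edges. Then it has a subgraph $F$ of minimum degree at least $D+1$. All neighbourhoods in this proof are taken in $F$.

Fix a vertex $z$ and a set $A$ of $D$ of its neighbours. For $v\ne z$ let $x_v:=|N(v)\cap A|$, so that $\sum_{v\neq z}x_v\ge D^2$. Put $\theta:=D^2/(2n)$, and note that $\theta\ge2k$. Let $B:=\{v\ne z:x_v\ge\theta\}$. Then $\sum_{v\in B}x_v\ge D^2/2$, and hence
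$$\sum_{v\in B}\binom{x_v}{k-1}\ge\frac{D^2}2\cdot\frac{\theta^{k-2}}{k^{k-1}}=\frac{D^{2k-2}}{(2k)^{k-1}n^{k-2}}\ge kD^{k-1}.$$
So some $k-1$ distinct vertices $a_1,\dots,a_{k-1}$ of $A$ have $k$ distinct common neighbours $b_1,\dots,b_k$ in $B$.

As $b_k$ has at least $2k$ neighbours in $A$, we can choose one of them, $a_k$, that has not been used. Let $a_{k+1}$ be another unused vertex of $A$, and put $b_{k+1}:=z$. These vertices form a ladder of size $k+1$ in $G$, a contradiction. □

**Theorem 5.2.** *For every $\delta>0$ and all large $n$, every graph $G$ with at most $n$ vertices satisfies*
$$\mathrm{ipw}^*(G)\le h(G)+\delta n\qquad\text{and}\qquad\mathrm{ipw}(G)\le\tfrac43h(G)+\delta n.$$

*Proof.* As long as the position contains a ladder of size at least three, Splitter plays a largest one. Consider a play that ends at $U$ after $r$ rounds, and put $\omega:=\omega(G[U])$. We shall prove that
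$$h(G)\ge r+\frac{|U|+\omega}2-\frac34\delta n.\tag{1}$$
This suffices. By Lemma 2.5, inequality (1) gives $r+\mathrm{ipw}^*(G[U])\le h(G)+\delta n$ and
$$r+\mathrm{ipw}(G[U])\le r+\tfrac23(|U|+\omega)\le\tfrac43h(G)+\delta n,$$
and then Lemma 2.2 applies.

Put $k_0:=\max\{3,\lceil4/\delta\rceil\}$ and $\eta:=\delta/(4k_0)$. All asymptotic estimates below are for fixed $\delta$, and they are uniform over $G$ and the play.

The sizes of the ladders played do not increase. Let $W_k$ be the set of vertices lost in the rounds with ladders of size $k$, and put $U_k:=U\cup W_3\cup\dots\cup W_k$. Then $G[U_k]$ has no ladder of size $k+1$, and
$$r=\sum_{k\ge3}\frac{|W_k|}k\le\sum_{k=3}^{k_0}\frac{|W_k|}k+\frac n{k_0}.\tag{2}$$

For $3\le k\le k_0$ let $\gamma_k:=2/(2k-1)$, so that $1/k<\gamma_k<1/(k-1)$. By Lemma 5.1, only $o(n)$ vertices of $U_k$ have more than $n^{1-\gamma_k}$ non-neighbours in $U_k$. Let $Z$ be the set of all these vertices, over all $3\le k\le k_0$. Then $|Z|=o(n)$. We construct a clique minor in $G-Z$.

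*Branch sets in $W_k$.* Fix $3\le k\le k_0$. Call a $k$-subset $S$ of $W_k\setminus Z$ *good* if it is a clique and every other vertex of $U_k\setminus Z$ has a neighbour in $S$.

By Lemma 5.1, only $o(n^k)$ subsets fail to be cliques. At most $n\cdot n^{k(1-\gamma_k)}=o(n^k)$ subsets consist of non-neighbours of a single vertex of $U_k\setminus Z$. Hence every set of at least $\eta n$ vertices of $W_k\setminus Z$ contains a good set. Greedily, we obtain at least
$$\frac{|W_k|}k-\eta n-o(n)$$
disjoint good sets. Each of them is adjacent to every non-empty subset of $U_k\setminus Z$ that is disjoint from it.

*Branch sets in $U$.* Let $F:=\overline G[U\setminus Z]$. Since $U\subseteq U_3$ and $\gamma_3=2/5$, the maximum degree of $F$ is at most $n^{3/5}$. Call a vertex *low* if its degree in $F$ is at most four.

Every edge of a $4$-cycle of $F$ has a low end. Otherwise, let $a_1b_2a_2b_3$ be a $4$-cycle in which neither $a_1$ nor $b_3$ is low. Then $a_1$ and $b_3$ have distinct neighbours $b_1$ and $a_3$, respectively, outside the cycle. This gives a ladder of size three in $G[U]$, which is impossible.

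Call a pair of vertices of $F$ *spoilt* if it is an edge of $F$ or has at least two common neighbours in $F$. In the second case, either one of these common neighbours is low or both vertices of the pair are low. The number of spoilt pairs is therefore at most
$$n^{8/5}+6n+4n^{8/5}=o(n^2).$$
An unspoilt pair is an edge of $G$, and at most one other vertex of $U\setminus Z$ has no neighbour in it in $G$. If this vertex exists, we call it the *blocker* of the pair. In particular, any two disjoint unspoilt pairs are adjacent in $G$.

Let $Q$ be a maximum clique of $G[U]$. We use the vertices of $Q\setminus Z$ as singleton branch sets, and we select disjoint unspoilt pairs from $U\setminus(Q\cup Z)$ as follows. Suppose that at least $\eta n$ vertices of this set are still unused. They contain at least $\eta^2n^2/3$ unspoilt pairs. If one of these has no blocker, select it.

Otherwise some vertex $z$ is the blocker of at least $\eta^2n/3$ of these pairs. They all lie in $N_F(z)$, so each vertex belongs to at most $n^{3/5}$ of them. Hence at least $\eta^2n^{2/5}/6$ of them are pairwise disjoint. Select such a collection, and give up $z$ if it is one of our singletons.

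Steps of the second kind occur $O(n^{3/5})$ times, so only $o(n)$ singletons are given up. Every selected pair is adjacent to every remaining singleton. We thus obtain at least
$$\omega+\frac{|U|-\omega}2-\eta n-o(n)$$
disjoint, connected, pairwise adjacent subsets of $U\setminus Z$.

*The minor.* The sets $U_k$ are nested, so all the branch sets constructed are pairwise adjacent. By (2), their number is at least
$$r+\frac{|U|+\omega}2-\frac n{k_0}-k_0\eta n-o(n)\ \ge\ r+\frac{|U|+\omega}2-\frac\delta2n-o(n).$$
This proves (1) for large $n$. □

## 6 Putting the pieces together

We can now prove the upper bounds.

**Theorem 6.1.**

1. *For every $\varepsilon>0$ and all large $t$, every $K_t$-minor-free graph $G$ satisfies $\mathrm{ipw}^*(G)\le(1+\varepsilon)t$ and $\mathrm{ipw}(G)\le(\frac43+\varepsilon)t$.*
2. *Every graph $G$ of maximum degree at most $\Delta$ satisfies*
$$\mathrm{ipw}^*(G)\le\frac\Delta2+O\Big(\frac{\Delta\log\log\Delta}{\log\Delta}\Big)\quad\text{and}\quad\mathrm{ipw}(G)\le\Delta+O\Big(\frac{\Delta\log\log\Delta}{\log\Delta}\Big).$$

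*Proof.* For part 1, Lemma 4.4 gives a constant $K$ such that Splitter can force a position $U$ with $|U|\le Kt$ in $\varepsilon t/2$ rounds. Apply Theorem 5.2 to $G[U]$ with $n:=Kt$ and $\delta:=\varepsilon/(2K)$. Since $h(G[U])<t$, both bounds follow from Lemma 2.2.

For part 2, let $\Delta$ be large. By Lemma 3.4, followed by Lemma 4.1 with $d:=\Delta$, Splitter can force at most $1300\Delta$ vertices in $O(\Delta/\log\Delta)$ rounds. Put
$$\beta:=\frac1{\ln\Delta},\qquad s:=\Big\lfloor\frac{\ln\Delta}{2\ln(4/\beta)}\Big\rfloor .$$

Suppose the position has $n\ge(1+\beta)\Delta$ vertices. Each of them has at least $n-1-\Delta\ge\beta n/2$ non-neighbours in the position, and $s\le\beta n/4$. So a random $s$-subset of the position consists of non-neighbours of a given vertex with probability at least $(\beta/4)^s\ge\Delta^{-1/2}$. Hence some $s$-set has at least $\sqrt\Delta\ge s$ common non-neighbours, and the position contains a bi-hole of size $s$.

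By playing such bi-holes, Splitter forces fewer than $(1+\beta)\Delta$ vertices within a further $1300\Delta/s=O(\Delta\log\log\Delta/\log\Delta)$ rounds. Lemmas 2.5 and 2.2 now give both bounds. □

Since $\mathrm{itw}^*\le\mathrm{ipw}^*$ and $\mathrm{itw}\le\mathrm{ipw}$, Theorem 6.1 and Corollary 2.8 together prove the theorem stated in the introduction.
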